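# Causal Effect Identification from Partial Ancestral Graphs without Acyclicity

Claude

*Autonomous unpublished manuscript*

## Abstract

A causal effect can sometimes be computed without knowing the causal graph, by learning a partial ancestral graph (PAG) and running an identification algorithm on it. The guarantees for the second step assume that the system has no feedback. We remove this assumption. For every simple or modular structural causal model (SCM) and every nested family of intervention targets, we construct an acyclic SCM in the same $\sigma$-Markov equivalence class with the same potential outcomes. It follows that (i) the IDP algorithm is sound and complete in the presence of cycles, for discrete and continuous variables, and (ii) the sharp bounds that a PAG implies for an effect and its associated counterfactuals are the same with and without cycles, also under selection bias. We characterize the families of interventions for which this reduction is possible, and find the exact number of experiments needed to expose any feedback that a PAG allows. Under causal sufficiency the picture changes. Identifiable effects remain correct, but for every other effect the candidates listed by acyclic methods can miss the true value by an arbitrary amount.

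## 1 INTRODUCTION

Predicting the effect of an intervention from observational data is a central task of causal inference. When the causal graph is known and acyclic, the ID algorithm (Tian and Pearl, 2002) returns a formula for the effect whenever one exists (Huang and Valtorta, 2006; Shpitser and Pearl, 2006). In applications the graph is rarely known. Conditional independences determine it only up to Markov equivalence, and the equivalence class is summarized by the PAG that the FCI algorithm outputs (Spirtes et al., 2000; Zhang, 2008a).

A long line of work therefore takes the PAG as input. Zhang (2008b) gave a do-calculus for PAGs, and Maathuis and Colombo (2015) and Perković et al. (2018) studied covariate adjustment. Jaber et al. (2018, 2019, 2022) developed the IDP algorithm and its conditional version CIDP, and proved both complete. Bellot (2024) bounded effects that are not identifiable. Recently, Chen and Mooij (2026) obtained complete identification under selection bias. All of these results are formulated for acyclic models.

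For systems with feedback, less is known. Forré and Mooij (2019) extended the do-calculus and the ID algorithm to cyclic models, but they require the graph. Garcez Vicente et al. (2026) study the data-driven choice of adjustment sets in cyclic models. Mooij and Claassen (2020) showed that FCI remains sound and complete for $\sigma$-faithful cyclic models. They read qualitative features off the PAG and do not consider the size of effects. One can thus learn a valid PAG from a system with feedback but, as far as we know, no complete method for computing effects from it has been established.

The key idea of Mooij and Claassen is to replace a cyclic graph by its *acyclifications*. These acyclic graphs all have the same separations as the original, so one may pick whichever suits the claim to be proved. The known counterpart for models replaces each feedback loop by its solution (Spirtes, 1995; Forré and Mooij, 2017; Bongers et al., 2021). This preserves the observational distribution but loses the effects of interventions inside a loop. We instead choose the acyclification to suit the interventions. For two equations, our construction is the passage from a simultaneous to a triangular system, which is familiar in econometrics (Angrist et al., 2000; Blundell and Matzkin, 2014).

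In this work, we show that the resulting acyclic model reproduces the potential outcomes of the cyclic one exactly, and we determine for which families of interventions this can be achieved (Theorems 1–3). Observational data together with one intervention of interest always qualify. Identification from a PAG therefore has the same solution with and without cycles, and IDP needs no modification (Theorem 4). We then treat background knowledge. The reduction survives tiers and selection bias. It fails under causal sufficiency, where we prove a sharp dichotomy (Theorem 5).

## 2 PRELIMINARIES

**Graphs.** A *directed mixed graph* (DMG) $\mathcal G$ on a finite set $V$ has directed and bidirected edges between distinct nodes. It is an *ADMG* if it has no directed cycle, and a *DAG* if it also has no bidirected edge. We write $\mathrm{pa}(A)$ for the parents of $A$, $\mathrm{sc}(v)$ for the strongly connected component of $v$, and $\mathcal G[A]$ for the induced subgraph. Every node is its own ancestor. A set $B\subseteq A$ is *ancestral* in $\mathcal G[A]$ if it contains all its parents in $A$. *Spouses* are nodes joined by a bidirected edge, and *districts* are the connected components formed by these edges.

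A path is *$\sigma$-blocked* by $C$ if it has an endpoint in $C$, a collider that is not an ancestor of $C$, or a non-collider in $C$ that points along the path into another strongly connected component. On ADMGs this is $d$-separation. Two DMGs are *$\sigma$-Markov equivalent* if they have the same $\sigma$-separations.

An *acyclification* of $\mathcal G$ is an ADMG on $V$ in which distinct nodes of the same strongly connected component of $\mathcal G$ are adjacent. For $u,v$ in different components, it contains $u\to v$ iff $u$ has a child in $\mathrm{sc}(v)$, and $u\leftrightarrow v$ iff a bidirected edge joins $\mathrm{sc}(u)$ and $\mathrm{sc}(v)$.

We use three results of Mooij and Claassen (2020): their Proposition 2, their Theorem 1, and their Propositions 9 and 10.

- **(M1)** Every acyclification of $\mathcal G$ is $\sigma$-Markov equivalent to $\mathcal G$.
- **(M2)** FCI maps the $\sigma$-separations of $\mathcal G$ to a PAG $\mathcal P$ that determines the equivalence class of $\mathcal G$, denoted $[\mathcal P]$. If $u\to v$ is in $\mathcal G$, then $\mathcal P$ has an edge between $u$ and $v$ that is not into $u$.
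- **(M3)** Distinct nodes $i,j$ are strongly connected in some member of $[\mathcal P]$ iff $i\circ\!\!-\!\!\circ j$ is in $\mathcal P$ and the two nodes have the same incoming edges. This means that each edge $k\to i$, $k\circ\!\!\to i$ or $k\leftrightarrow i$ is present iff the corresponding edge into $j$ is.

**PAGs.** A path in $\mathcal P$ is *possibly directed* if no edge has an arrowhead at its earlier node. This defines possible ancestors and the possible descendants $\mathrm{pde}(B)\supseteq B$. A *bucket* is a connected component formed by $\circ\!\!-\!\!\circ$ edges.

An edge $u\to w$ is *visible* if some node not adjacent to $w$ is joined to $u$ by a path into $u$ whose interior nodes, if any, are colliders and parents of $w$. In $\mathcal P[A]$, the set $\mathrm{pc}(B)\supseteq B$ consists of the nodes joined to $B$ by a path whose interior nodes are colliders and none of whose edges is visible in $\mathcal P$. The *region* of $B$ is the union of the buckets that meet $\mathrm{pc}(B)$. The following facts are known.

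- **(P1)** The $\circ\!\!-\!\!\circ$ edges form a chordal graph (Zhang, 2008a).
- **(P2)** If there is a possibly directed path from $u$ to $w$, then no edge between them is into $u$ (Zhang, 2008a; Maathuis and Colombo, 2015).
- **(P3)** For an ADMG $\mathcal H\in[\mathcal P]$ and $v\in A$, the district of $v$ in $\mathcal H[A]$ lies in $\mathrm{pc}(v)$, computed in $\mathcal P[A]$ (Jaber et al., 2018).

**Models.** Each variable $X_v$ takes values in a standard Borel space $\mathcal X_v$. The exogenous variables $E=(E_u)$ are independent. Node $v$ has a set $U(v)$ of exogenous parents, and $U(A)=\bigcup_{v\in A}U(v)$. The next definition follows Forré and Mooij (2017, 2019).

**Definition 1.** A *modular SCM on $\mathcal G$* is a family of measurable maps $g_A(x,e)\in\mathcal X_A$, for $A\subseteq V$, such that:

1. $g_A$ depends only on $x_{\mathrm{pa}(A)\setminus A}$ and $e_{U(A)}$;
2. distinct nodes share an exogenous parent only if they are spouses;
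3. for all $e$ outside one null set, all $x$, and all $B\subseteq A$,
$$x_A=g_A(x,e)\ \Longrightarrow\ x_B=g_B(x,e).\tag{1}$$

Here $g_A$ is the equilibrium that $A$ reaches when the other variables are held fixed. An SCM is *simple* if every subset of its equations has a unique solution (Bongers et al., 2021). Its solution maps satisfy (1), so simple SCMs are modular. On an ADMG, a modular SCM is an ordinary acyclic SCM with mechanisms $g_{\{v\}}$. Edges may be inactive. A model is *in* a class of graphs if it is a modular SCM on some member of the class.

For a target $T\subseteq V$ and a value $\xi\in\mathcal X_T$, the *potential outcome* $X^\xi$ is given by $X^\xi_T=\xi$ and $X^\xi_{V\setminus T}=g_{V\setminus T}(\xi,E)$. Its law is $\mathbb P(X\mid\mathrm{do}(\xi))$, and $T=\emptyset$ gives the observational law. Two models with the same exogenous variables *agree on $T$* if, outside one null set, they have the same $X^\xi$ for all $\xi\in\mathcal X_T$.

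A *design* $\mathcal F$ is a family of targets that includes $\emptyset$. It lists both the experiments performed and the interventions asked about.

## 3 IDENTIFICATION IN THE CYCLIC SETTING

### 3.1 ORDERED ACYCLIFICATIONS

Call a total order $\prec$ on $V$ *admissible* for $\mathcal G$ if every strongly connected component is an interval and all directed edges between components point forward.

**Definition 2.** Let $\prec$ be admissible. The graph $\mathcal G^\prec$ is the acyclification that contains both $u\to v$ and $u\leftrightarrow v$ whenever $u\prec v$ lie in the same component. For a modular SCM $\mathcal M$ on $\mathcal G$, the model $\mathcal M^\prec$ has the same exogenous variables and the mechanisms
$$f_v(x,e)=g_{A_v}(x,e)_v,\qquad A_v=\{w\in\mathrm{sc}(v):w\succeq v\}.$$

In words: each variable treats the earlier members of its component as fixed and anticipates the response of the later ones.

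Write $t\Rightarrow_T v$ if $t\in T$, $v\notin T$, and $\mathcal G$ has a directed path from $t$ to $v$ with no other node in $T$.

**Proposition 1.** *$\mathcal M^\prec$ is an acyclic SCM on $\mathcal G^\prec$. If $t\prec v$ whenever $t\Rightarrow_Tv$, then $\mathcal M$ and $\mathcal M^\prec$ agree on $T$.*

*Proof.* The endogenous arguments of $f_v$ are earlier nodes of $\mathrm{sc}(v)$ or outside parents of $\mathrm{sc}(v)$. All of these are parents of $v$ in $\mathcal G^\prec$. Its exogenous arguments lie in $U(\mathrm{sc}(v))$. So two nodes share an exogenous argument only if their components coincide or are joined by a bidirected edge, and then they are spouses in $\mathcal G^\prec$.

Fix $\xi\in\mathcal X_T$ and $e$ outside the null set of (1). Let $x$ be the potential outcome in $\mathcal M$. An acyclic system has a unique solution, so it suffices to show that $x_v=f_v(x,e)$ for every $v\notin T$.

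Let $B$ be the set of ancestors of $v$ in $\mathcal G[A_v]$. Suppose that $B$ meets $T$. The last node $t\in T$ on a directed path to $v$ within $B$ then satisfies $t\Rightarrow_Tv$ and $t\succ v$, contrary to the assumption. Hence $B\subseteq V\setminus T$, and (1) gives $x_B=g_B(x,e)$.

Let $y$ be obtained from $x$ by replacing $x_{A_v}$ with $g_{A_v}(x,e)$. Then $y_{A_v}=g_{A_v}(y,e)$, so (1) gives $y_B=g_B(y,e)$. The endogenous arguments of $g_B$ lie outside $A_v$, where $x$ and $y$ coincide. Therefore $y_B=x_B$, and $f_v(x,e)=y_v=x_v$. $\square$

As an example, take $X_1=\beta X_2+E_1$ and $X_2=\alpha X_1+E_2$ with $\alpha\beta\notin\{0,1\}$. For $1\prec2$, the model $\mathcal M^\prec$ is
$$X_1=\frac{E_1+\beta E_2}{1-\alpha\beta},\qquad X_2=\alpha X_1+E_2 .$$
It agrees with $\mathcal M$ on $\emptyset$ and $\{1\}$, but not on $\{2\}$. The feedback has been exchanged for confounding.

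### 3.2 DESIGNS THAT HIDE FEEDBACK

Let $R(\mathcal G,\mathcal F)$ be the directed graph on $V$ with an arrow from $t$ to $v$ whenever $t\Rightarrow_Tv$ for some $T\in\mathcal F$.

**Theorem 1.** *For a DMG $\mathcal G$ and a design $\mathcal F$, the following are equivalent:*

1. *$R(\mathcal G,\mathcal F)$ has no directed cycle.*
2. *There is an admissible order such that every modular SCM $\mathcal M$ on $\mathcal G$ agrees with $\mathcal M^\prec$ on all $T\in\mathcal F$.*
3. *For every simple linear Gaussian SCM on $\mathcal G$, some acyclic SCM, on any graph, has the same interventional laws for all $T\in\mathcal F$.*

*Proof.* (1 ⇒ 2) Order the strongly connected components topologically. Order each component by a linear extension of $R(\mathcal G,\mathcal F)$. Arrows between components follow directed paths of $\mathcal G$, so they also point forward. Now apply Proposition 1.

(2 ⇒ 3) is immediate.

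(3 ⇒ 1) Give every directed edge the coefficient $b=1/|V|$, and use independent standard Gaussian errors. Every principal submatrix of the coefficient matrix has spectral radius below one, so the model is simple.

For $v\notin T$, the slope of $\mathbb EX_v^\xi$ in $\xi_t$ is the sum of $b^{\text{length}}$ over the directed walks from $t$ to $v$ that do not return to $T$. It is positive whenever $t\Rightarrow_Tv$. In an acyclic SCM, the law of $X_v^\xi$ can depend on $\xi_t$ only if $t$ is an ancestor of $v$. A cycle in $R(\mathcal G,\mathcal F)$ would thus give a directed cycle in an acyclic graph. $\square$

### 3.3 IDENTIFIED SETS

We now let the graph range over a class $\mathbb G$.

**Definition 3.** The class $\mathbb G$ is *closed* if it contains $\mathcal G^\prec$ for every $\mathcal G\in\mathbb G$ and every admissible order. Two distinct nodes form a *cyclic pair* of $\mathbb G$ if they are strongly connected in some member. A design *crosses* $\{i,j\}$ if one of its targets contains $i$ but not $j$, and another contains $j$ but not $i$.

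By (M1), the class $[\mathcal P]$ is closed. By (M3), its cyclic pairs can be read off $\mathcal P$. A *nested* design, meaning one totally ordered by inclusion, crosses no pair at all.

**Theorem 2.** *Let $\mathbb G$ be closed, and suppose that $\mathcal F$ crosses no cyclic pair of $\mathbb G$. Then every modular SCM in $\mathbb G$ agrees on all $T\in\mathcal F$ with a single acyclic SCM in $\mathbb G$.*

*Proof.* Let $\mathcal M$ be a model on $\mathcal G\in\mathbb G$, and let $n(v)$ be the number of targets containing $v$. Choose an admissible order that lists each component by non-increasing $n$.

Suppose that $t\Rightarrow_Tv$ with $T\in\mathcal F$. If $t$ and $v$ lie in different components, then $t\prec v$ because $t$ is an ancestor of $v$. Otherwise $\{t,v\}$ is a cyclic pair and is not crossed. Since $T$ contains $t$ but not $v$, every target containing $v$ also contains $t$. Thus $n(t)>n(v)$, and again $t\prec v$. By Proposition 1, $\mathcal M^\prec$ is the required model. $\square$

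Call a quantity or property of a model *$\mathcal F$-determined* if it is the same for any two models that agree on all $T\in\mathcal F$. The *identified set* of a quantity is the set of values it takes over the models that match the data and satisfy the assumptions. Its endpoints are the sharp bounds.

**Corollary 1.** *In the setting of Theorem 2, let the data, the assumptions and the quantity of interest be $\mathcal F$-determined. Then the identified set is the same over the modular, the simple and the acyclic SCMs in $\mathbb G$.*

*Proof.* Acyclic SCMs are simple, and simple SCMs are modular. Theorem 2 gives the reverse inclusion. $\square$

Positivity and faithfulness of the observational law are $\mathcal F$-determined for every design. The design $\{\emptyset,T\}$ covers marginal and conditional effects of $T$, the effect of treatment on the treated, and probabilities of causation. The design $\{\emptyset,T,T\cup M\}$ covers natural direct and indirect effects with mediators $M$.

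For $[\mathcal P]$, the condition of Theorem 2 is also necessary. We first isolate a loop.

**Lemma 1.** *Let $\{i,j\}$ be a cyclic pair of $[\mathcal P]$. Then $[\mathcal P]$ contains an ADMG $\mathcal H$ with $i\to j$ and $i\leftrightarrow j$, in which $i$ and $j$ have the same other parents and spouses. The graph $\mathcal H^+$ obtained by adding $j\to i$ is also in $[\mathcal P]$, and its only nontrivial strongly connected component is $\{i,j\}$.*

*Proof.* Take $\mathcal G\in[\mathcal P]$ with $j\in\mathrm{sc}(i)$, and an admissible order in which $j$ immediately follows $i$. Put $\mathcal H=\mathcal G^\prec$. The claims about $\mathcal H$ follow from Definition 2 and (M1).

The only directed path from $i$ to $j$ in $\mathcal H$ is the edge itself. So the new edge creates just the component $\{i,j\}$. Because the two nodes have the same other parents and spouses, $\mathcal H$ is an acyclification of $\mathcal H^+$. Apply (M1) again. $\square$

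**Theorem 3.** *Let $\{i,j\}$ be a cyclic pair of $[\mathcal P]$, with $i\in T_1\setminus T_2$ and $j\in T_2\setminus T_1$. There are simple linear Gaussian SCMs $\mathcal M_\beta$ in $[\mathcal P]$, indexed by all real numbers but one, with the following properties:*

1. *They have the same observational law, which is faithful to $[\mathcal P]$, and they agree on $T_1$.*
2. *In $\mathcal M_\beta$, for $\xi\in\mathcal X_{T_2}$, the slope of $\mathbb EX_i^\xi$ in $\xi_j$ is $\beta$.*
3. *In every acyclic SCM with the same interventional laws for $T_1$, this slope is $0$.*

*Proof.* Take a faithful linear Gaussian SCM on the graph $\mathcal H$ of Lemma 1, with a coefficient $\alpha\ne0$ on $i\to j$. Generic parameters will do (Spirtes et al., 2000). Write two of its equations as
$$X_i=L_i,\qquad X_j=\alpha X_i+L_j,$$
where $L_i$ and $L_j$ are linear in the common parents and the exogenous variables. For $\beta\ne1/\alpha$, replace the first equation by
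$$X_i=\beta X_j+(1-\alpha\beta)L_i-\beta L_j .$$

The result $\mathcal M_\beta$ is a model on $\mathcal H^+$. It is simple because its only loop has determinant $1-\alpha\beta\neq0$. The new pair of equations is equivalent to the old pair, and only the equation of $i\in T_1$ has changed. This proves the first property.

The common parents are not descendants of $i$ or $j$, which gives the second property. For the same reason, under interventions on $T_1$ the mean of $X_j$ has slope $\alpha\ne0$ in $\xi_i$. In an acyclic model with these laws, $i$ is therefore an ancestor of $j$. Then $j$ is not an ancestor of $i$, which gives the third property. $\square$

In words: once a design crosses a cyclic pair, acyclic reasoning can pin down a quantity that the data leave essentially arbitrary.

### 3.4 SOUNDNESS AND COMPLETENESS

We now turn Theorem 2 into formulas that also apply to continuous variables. Fix a product probability measure $\mu=\bigotimes_v\mu_v$. For $A\subseteq V$, draw $\xi\sim\mu_{V\setminus A}$ independently of $E$. Call $A$ *regular* if the law of $X^\xi$ is equivalent to $\mu$, and denote its density by $q_A$. Then $q_A(\cdot,\xi)$ is a density of $\mathbb P(X_A\mid\mathrm{do}(\xi))$ for almost every $\xi$.

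Regularity of $V$ means that the observational law has a positive density. This covers positive mass functions and positive Lebesgue densities. All identities between densities below hold $\mu$-almost everywhere.

The next lemma states the identities of Tian and Pearl (2002) in the form we need. It assumes nothing about the mechanisms, which matters because $\mathcal M^\prec$ need not inherit any smoothness from $\mathcal M$. The proof is in Appendix A.

**Lemma 2.** *Consider an acyclic SCM on an ADMG $\mathcal H$.*

- (a) *If $A$ is regular and $B$ is ancestral in $\mathcal H[A]$, then $B$ is regular and $q_B=\int q_A\,d\mu_{A\setminus B}$.*
- (b) *If $A_1,A_2$ are disjoint and no bidirected edge joins them, then $A_1\cup A_2$ is regular iff both sets are. In that case $q_{A_1\cup A_2}=q_{A_1}q_{A_2}$.*

For acyclic models, the following three reductions are due to Jaber et al. (2019, 2022).

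**Proposition 2.** *The following hold for every modular SCM in $[\mathcal P]$.*

- (i) *Let $A$ be regular. Let $B$ be a bucket of $\mathcal P[A]$ with $\mathrm{pc}(B)\cap\mathrm{pde}(B)=B$ in $\mathcal P[A]$, and put $N=A\setminus\mathrm{pde}(B)$. Then $A\setminus B$ is regular, and*
$$q_{A\setminus B}=q_A\,\frac{\int q_A\,d\mu_{A\setminus N}}{\int q_A\,d\mu_{A\setminus(N\cup B)}} .$$
- (ii) *Let $C_1$ be a union of buckets of $\mathcal P[C]$, and let $C_2$ be the region of $C\setminus C_1$ in $\mathcal P[C]$. If $C_1$ and $C_2$ are regular, then so are $C$ and $C_1\cap C_2$, and*
$$q_C=q_{C_1}\,q_{C_2}\,/\,q_{C_1\cap C_2}.$$
- (iii) *Let $T$ and $Y$ be disjoint, and let $D$ be the set of possible ancestors of $Y$ in $\mathcal P[V\setminus T]$. If $D$ is regular, then for almost every $x_{V\setminus D}$ the function $\int q_D\,d\mu_{D\setminus Y}$ is a density of $\mathbb P(X_Y\mid\mathrm{do}(x_T))$.*

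*Proof.* Claim (i) concerns the nested targets $V\setminus A$ and $V\setminus(A\setminus B)$. Claim (iii) concerns the nested targets $T$ and $V\setminus D$. Claim (ii) concerns the complements of $C$, $C_1$, $C_2$ and $C_1\cap C_2$. A pair crossed by these has one node in $C_1\setminus C_2$ and one in $C_2\setminus C_1$. Such nodes lie in different buckets of $\mathcal P[C]$, so by (M3) they are not a cyclic pair. By Theorem 2, we may assume in each case that the model is acyclic, on an ADMG $\mathcal H\in[\mathcal P]$.

(i) By (M2), a child in $\mathcal H[A]$ of a possible descendant of $B$ is again a possible descendant. Hence $N$ is ancestral in $\mathcal H[A]$.

The set $N\cup B$ is ancestral too. Otherwise some $u\in\mathrm{pde}(B)\setminus B$ is a parent of some $b\in B$. The edge between them in $\mathcal P$ is not into $u$, and it is not $u\circ\!\!-\!\!\circ b$ because $B$ is a bucket. So it is into $b$. But there is a possibly directed path from $b$ to $u$, which contradicts (P2).

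Let $S$ be the union of the districts of $\mathcal H[A]$ that meet $B$. By (P3) and the hypothesis, $S\subseteq N\cup B$. Hence $S\setminus B=S\cap N$ is ancestral in $\mathcal H[S]$. By Lemma 2, the sets $S$, $A\setminus S$, $S\setminus B$, $A\setminus B$, $N$, $N\cup B$ and $N\setminus S$ are regular, and
$$\frac{q_{A\setminus B}}{q_A}=\frac{q_{S\setminus B}\,q_{A\setminus S}}{q_S\,q_{A\setminus S}}=\frac{q_{S\setminus B}\,q_{N\setminus S}}{q_S\,q_{N\setminus S}}=\frac{q_N}{q_{N\cup B}} .$$
Lemma 2(a) now gives the formula.

(ii) Let $K_1$ be the union of the districts of $\mathcal H[C]$ that are contained in $C_1$, and put $K_2=C\setminus K_1$. Every district in $K_2$ meets $C\setminus C_1$, so $K_2\subseteq C_2$ by (P3). No bidirected edge joins $K_1$ and $K_2$. Apply Lemma 2(b) to the four decompositions
$$C_1=K_1\cup(C_1\cap K_2),\qquad C_2=(C_2\cap K_1)\cup K_2,$$
$$C_1\cap C_2=(C_2\cap K_1)\cup(C_1\cap K_2),\qquad C=K_1\cup K_2 .$$
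The first two show that all four pieces are regular. The formula follows by cancellation.

(iii) By (M2), $D$ contains all ancestors of $Y$ in $\mathcal H[V\setminus T]$. So $X_Y$ takes the same value under $\mathrm{do}(x_{V\setminus D})$ as under $\mathrm{do}(x_T)$. $\square$

In the version of Jaber et al. (2022), IDP computes $q_D$ from $q_V$ by recursion. To obtain $q_C$ from $q_A$, it returns at once if $C=A$ or $C=\emptyset$. Otherwise it removes a bucket $B\subseteq A\setminus C$ by (i), if possible. Failing that, it splits $C$ by (ii), taking $C_1\neq C$ to be the region of a bucket. If neither step applies, it fails. Jaber et al. (2019, 2022) prove that IDP fails only if the effect is not identifiable among the acyclic models in $[\mathcal P]$.

**Theorem 4.** *For modular SCMs in $[\mathcal P]$, and likewise for simple SCMs, IDP is:*

1. *sound: if it returns a formula for the effect of $T$ on $Y$, then in every such model with a positive observational density, the formula gives $\mathbb P(X_Y\mid\mathrm{do}(x_T))$ for almost every $x_T$;*
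2. *complete: if it fails, then two such models have the same positive observational law and different effects.*

*Proof.* The set $V$ is regular. By induction over the recursion, Proposition 2(i) and (ii) show that each set for which IDP computes a density is regular, and that the density is correct. Proposition 2(iii) then gives soundness. Completeness is inherited, since the acyclic counterexamples are simple SCMs. $\square$

As an example, consider the graph
$$z_1\to s\leftarrow z_2,\qquad s\to a\rightleftarrows b\to t\leftarrow z_3,\qquad a\to y\leftarrow t .$$
Its PAG contains $a\circ\!\!-\!\!\circ b$, so the data do not reveal whether there is a loop. The edges out of $s$ and $t$, and the edges $a\to y$ and $b\to t$, are visible. In every model of the class, the joint effect of $\{s,t\}$ on $y$ is $\int p(x_a\mid x_s)\,p(x_y\mid x_a,x_t)\,dx_a$.

Proposition 2 concerns the interventional densities of the cyclic model itself. Its reductions may therefore be started from any experiments with positive densities and combined freely, even when no single acyclic model reproduces all those experiments.

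Other acyclic results transfer directly.

**Corollary 2.** *Consider modular SCMs in $[\mathcal P]$ with finite state spaces and a positive observational law. For these models, CIDP is sound and complete for conditional effects (Jaber et al., 2022). The rules of the do-calculus for PAGs (Zhang, 2008b; Jaber et al., 2022), the generalized adjustment criterion (Perković et al., 2018) and the bounds of Bellot (2024) are valid.*

*Proof.* Each soundness statement concerns a nested design, either $\{\emptyset,T\}$ or $\{\emptyset,W,W\cup T\}$. So Theorem 2 applies. Completeness of CIDP is inherited as in Theorem 4. $\square$

### 3.5 EXPOSING FEEDBACK

Say that a design *exposes* $\mathcal G$ if $R(\mathcal G,\mathcal F)$ has a directed cycle. By Theorem 1, this holds exactly when some model on $\mathcal G$ yields data that no acyclic model can produce.

Separating systems are a standard tool for choosing experiments (Hyttinen et al., 2013; Mokhtarian et al., 2023). Here they give an exact count in terms of the PAG.

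**Proposition 3.** *Let $\Gamma$ be the graph whose edges are the cyclic pairs of $[\mathcal P]$, and let $\omega$ be its clique number. A design exposes every cyclic member of $[\mathcal P]$ iff it crosses every edge of $\Gamma$. The least number of experiments in such a design is*
$$\min\Big\{m\ge 0:\tbinom{m}{\lfloor m/2\rfloor}\ge\omega\Big\}.$$

*Proof.* Suppose that every edge of $\Gamma$ is crossed, and take a directed cycle in a member of $[\mathcal P]$. For each edge $u\to w$ on it, some target $T$ contains $u$ but not $w$. Then $u\Rightarrow_Tw$, so the cycle is also a cycle of $R$.

Conversely, suppose that a cyclic pair $\{i,j\}$ is not crossed, and take $\mathcal H^+$ from Lemma 1. A cycle of $R(\mathcal H^+,\mathcal F)$ must stay within $\{i,j\}$, and it would require a crossing. So $\mathcal H^+$ is not exposed.

Given $m$ experiments, let $F(v)\subseteq\{1,\dots,m\}$ list those that target $v$. A pair is crossed iff its two lists are incomparable. Sperner's theorem, applied to a largest clique of $\Gamma$, gives the lower bound.

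Having the same incoming edges is an equivalence relation. By (M3) and (P1), $\Gamma$ is therefore a disjoint union of induced subgraphs of a chordal graph. Hence it can be coloured with $\omega$ colours. Assigning distinct sets of size $\lfloor m/2\rfloor$ to the colours gives the upper bound. $\square$

## 4 EXTENSIONS FOR BACKGROUND KNOWLEDGE

### 4.1 TIERS, CONTEXTS AND SELECTION BIAS

Theorem 2 applies to any closed class, and intersections of closed classes are closed.

Suppose that the variables are partitioned into tiers, with no directed edge from a later tier to an earlier one. Each strongly connected component then lies within one tier, so $\mathcal G^\prec$ obeys the same restriction. This remains true if bidirected edges between tiers are also excluded. Taking context variables as the first tier gives the exogeneity and randomization assumptions of Joint Causal Inference (Mooij et al., 2020).

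For selection bias, consider graphs with observed nodes $O$ and further nodes, some of which form a selection set $S$. Let $\mathbb G$ consist of the graphs whose $\sigma$-separations among $O$, given $S$, are a prescribed collection. This class is closed by (M1). The proof of Theorem 2 treats one graph at a time, so the unobserved nodes may vary between members. For $T\subseteq O$, the laws of the observed variables in the selected population, before and after intervening on $T$, are determined by the design $\{\emptyset,T\}$. Corollary 1 therefore gives:

**Corollary 3.** *With tiers, context variables or selection bias as above, the identified set of the effect of $T$ on $Y$ from observational data is the same with and without cycles.*

This applies in particular to the problem of identification from a PAG under selection bias, whose acyclic case is treated by Chen and Mooij (2026).

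### 4.2 CAUSAL SUFFICIENCY

The class of graphs without bidirected edges is not closed, because $\mathcal G^\prec$ introduces confounding. We show that this is a real obstacle.

Let $\mathcal C$ be the completed partially directed acyclic graph (CPDAG) of a Markov equivalence class of DAGs. Let $\langle\mathcal C\rangle$ consist of all graphs without bidirected edges that are $\sigma$-Markov equivalent to these DAGs. For disjoint $T$ and $Y$, call $(T,Y)$ *amenable* if every possibly directed path from $T$ to $Y$ that meets $T$ only in its first node starts with a directed edge.

Among DAGs, the effect is identifiable iff $(T,Y)$ is amenable (Perković, 2020). Otherwise, methods such as IDA (Maathuis et al., 2009) list one candidate value per DAG.

**Theorem 5.**

1. *If $(T,Y)$ is amenable, then every modular SCM in $\langle\mathcal C\rangle$ has the same observational law and the same laws $\mathbb P(X_Y\mid\mathrm{do}(\xi))$, $\xi\in\mathcal X_T$, as some SCM on a DAG in $\langle\mathcal C\rangle$.*
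2. *Otherwise, there are $t\in T$, $y\in Y$ and a Gaussian law faithful to $\mathcal C$ with the following property. Every real number, with at most one exception, is the slope of $\mathbb EX_y^\xi$ in $\xi_t$ for some simple linear SCM in $\langle\mathcal C\rangle$ with this observational law.*

*Proof.* (1) Let the model be on $\mathcal G$, and let $K$ be the set of ancestors of $Y$ in $\mathcal G[V\setminus T]$. Deleting the bidirected edges from any $\mathcal G^\prec$ gives a DAG that is an acyclification of $\mathcal G$, and hence is represented by $\mathcal C$. By varying the order, we see that no edge of $\mathcal G$ is reversed in $\mathcal C$, and that strongly connected nodes are joined by an undirected edge.

Suppose that some $t\in T$ is strongly connected to some $w\in K$. Then $t-w$, followed by a directed path from $w$ to $Y$ within $K$, violates amenability. So $K$ is a union of strongly connected components that avoid $T$. All its parents lie in $K\cup T$.

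For each component $S$, let $\kappa_S(\cdot\mid x_{\mathrm{pa}(S)\setminus S})$ be the law of $g_S(x,E)$. Factor $\kappa_S$ by the chain rule along an admissible order, and realize each factor with its own noise variable. This defines an SCM on a DAG in $\langle\mathcal C\rangle$.

In both models, different components have independent noise. By (1), the observational law is in both cases the composition of all kernels $\kappa_S$. Likewise, the law of $X_K^\xi$ is the composition of those with $S\subseteq K$.

(2) Let $t-w$ be the first edge of a path to $y\in Y$ that violates amenability. Let $w=w_0,\dots,w_k=y$ be a shortest possibly directed path in $\mathcal C[V\setminus T]$. It has no chord, because a CPDAG has no partially directed cycle.

The nodes of an undirected component of $\mathcal C$ have the same parents, and the component can be oriented starting from any clique (Andersson et al., 1997; Hauser and Bühlmann, 2012). Choose a DAG $\mathcal D$ represented by $\mathcal C$ in which $t$ and then $w$ come first in their component. With $Z=\mathrm{pa}_{\mathcal D}(t)$, we have $\mathrm{pa}_{\mathcal D}(w)=Z\cup\{t\}$.

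If $k\geq1$, then $w_0\to w_1$ in $\mathcal D$. Each later edge of the path also points forward, since otherwise $\mathcal D$ would have a v-structure that is absent from $\mathcal C$. Adding $w\to t$ to $\mathcal D$ creates only the loop $\{t,w\}$. The resulting graph $\mathcal D^+$ has $\mathcal D$ as an acyclification, so it lies in $\langle\mathcal C\rangle$.

Choose a faithful linear Gaussian SCM on $\mathcal D$ in which the total effect $\theta$ of $w$ on $y$ along paths avoiding $T$ is nonzero. Both conditions hold generically. In this model, $(X_t,X_w)$ is a linear function of $X_Z$ plus a Gaussian vector $(\eta_t,\eta_w)$. This vector is independent of the other errors and has a positive definite covariance $\Sigma$. For any $\alpha$ with $\alpha\Sigma_{tw}\ne\Sigma_{ww}$, put
$$\beta=\frac{\Sigma_{tw}-\alpha\Sigma_{tt}}{\Sigma_{ww}-\alpha\Sigma_{tw}},\qquad \varepsilon_w=\eta_w-\alpha\eta_t,\qquad \varepsilon_t=\eta_t-\beta\eta_w .$$
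Then $\mathrm{Cov}(\varepsilon_t,\varepsilon_w)=0$, and
$$(1-\alpha\beta)(\Sigma_{ww}-\alpha\Sigma_{tw})=\mathrm{Var}(\varepsilon_w)>0 .$$
So $\alpha\beta\neq1$, and the equations for $t$ and $w$ can be rewritten equivalently as
$$X_w=\alpha X_t+\ell_w(X_Z)+\varepsilon_w,\qquad X_t=\beta X_w+\ell_t(X_Z)+\varepsilon_t,$$
with $\ell_w,\ell_t$ linear. This is a simple SCM on $\mathcal D^+$, with independent errors and the same observational law. No node of $Z$ is a descendant of $t$. Hence the slope of $\mathbb EX_y^\xi$ in $\xi_t$ is $c+\alpha\theta$, where $c$ does not depend on $\alpha$. As $\alpha$ varies, this takes every real value with at most one exception. $\square$

In words: under causal sufficiency, the acyclic list of candidate effects is guaranteed to survive feedback exactly when the effect is identifiable. Bounds computed from a PAG always survive, because they already allow for the confounding that imitates a loop.

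## 5 DISCUSSION AND CONCLUSION

We have shown that acyclicity can be dropped from the identification of causal effects from a PAG. Combining this with the result of Mooij and Claassen (2020) on FCI gives a guarantee for the whole procedure.

**Corollary 4.** *Let $\mathcal M$ be a simple, possibly cyclic, SCM whose observational law has a positive density and is $\sigma$-faithful to its graph. Let $\mathcal P$ be the output of FCI on the conditional independences of this law. For disjoint $T$ and $Y$:*

1. *IDP either returns the true effect of $T$ on $Y$, for almost every treatment value, or correctly reports that the effect is not identifiable from $\mathcal P$.*
2. *The identified set computed over the acyclic models in $[\mathcal P]$ contains the true effect, and allowing cycles does not enlarge it.*

*Proof.* By (M2), $\mathcal M$ is in $[\mathcal P]$. Apply Theorem 4, and Corollary 1 with $\mathcal F=\{\emptyset,T\}$. $\square$

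Two limitations remain. First, $\sigma$-faithfulness cannot be replaced by $d$-faithfulness, which is the natural assumption for linear models. The graph $z_1\to a\leftarrow z_2$, $a\to b\to c\to d\to b$ has the same $d$-separations as the DAG obtained by replacing its loop with $a\to d$, $b\to d$ and $b\to c\leftarrow d$. The PAG of that DAG contains $d\to c$, so it wrongly denies any effect of $c$ on $d$.

Second, for designs that cross a cyclic pair, Proposition 2 gives sound reductions, but we do not have a complete algorithm. By Theorem 3, identified sets for such designs require reasoning that is specific to cycles.

## A PROOF OF LEMMA 2

For $A\subseteq V$, let $\mathbb P_A$ be the joint law of $(X,E)$ when $X_{V\setminus A}$ is drawn from $\mu_{V\setminus A}$ independently of $E$, and $X_A$ follows its mechanisms.

(a) Since $B$ is ancestral in $\mathcal H[A]$, the vector $X_B$ is the same function of $(X_{V\setminus A},E)$ under $\mathbb P_A$ and under $\mathbb P_B$. So $(X_B,X_{V\setminus A})$ has the same law under both, with the positive density $\int q_A\,d\mu_{A\setminus B}$. Under $\mathbb P_B$, the remaining coordinates $X_{A\setminus B}$ are independent of these and have law $\mu_{A\setminus B}$. This proves (a).

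(b) Put $A=A_1\cup A_2$ and $E^i=E_{U(A_i)}$. The vectors $E^1$ and $E^2$ are independent, because no bidirected edge joins $A_1$ and $A_2$. Assume that $A$ is regular, or that both $A_1$ and $A_2$ are. Number the nodes $1,\dots,n$ in a topological order of $\mathcal H$. We prove the following two statements by induction on $k$.

1. Under $\mathbb P_A$, $\mathbb P_{A_1}$ and $\mathbb P_{A_2}$, the vector $X_{\le k}$ has positive densities $r$, $r_1$ and $r_2$, and $r=r_1r_2$.
2. For almost every value of $X_{\le k}$, the conditional law of $(E^1,E^2)$ under $\mathbb P_A$ is the product of the conditional law of $E^1$ under $\mathbb P_{A_1}$ and that of $E^2$ under $\mathbb P_{A_2}$.

Both hold for $k=0$. Let $v=k+1$. If $v\notin A$, then under all three laws $X_v$ has law $\mu_v$ and is independent of $(X_{\le k},E)$. Both statements carry over.

Suppose that $v\in A_1$; the case $v\in A_2$ is symmetric. Under $\mathbb P_{A_2}$, the variable $X_v$ again has law $\mu_v$ and is independent of $(X_{\le k},E)$. Under $\mathbb P_A$ and $\mathbb P_{A_1}$, it is the same function of $(X_{\le k},E^1)$.

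By the second statement, given $X_{\le k}$, the pair $(X_v,E^1)$ has the same conditional law under $\mathbb P_A$ and $\mathbb P_{A_1}$. Under $\mathbb P_A$ it is also conditionally independent of $E^2$. Because $A$ or $A_1$ is regular, the common conditional law of $X_v$ has a positive density for almost every value of $X_{\le k}$.

Thus $r$ and $r_1$ are multiplied by the same positive factor, while $r_2$ is unchanged. This gives the first statement for $k+1$. Conditioning further on $X_v$ gives the second. The first statement for $k=n$ is (b). $\square$
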